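\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ca}{\mathbf{C}}

\begin{document}

\title{Inheritance of Hardy spaces by factorization}
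\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallagher, Gupta, Lanzani and Vivas showed that a Hardy space structure on a
domain passes to the complement of an analytic hypersurface. We obtain their
inheritance theorem by composing three linear maps. Weak admissibility is
inherited because the maps are continuous, and strong admissibility because they
are injective. We also give short proofs of the rigidity theorem for punctured
planar domains, the stabilization theorem for egg domains, and the formula for
the Szeg\H{o} kernels of power-generalized Hartogs triangles.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This paper concerns the Hardy spaces that Gallagher, Gupta, Lanzani and Vivas
\cite{GGLV} attach to a domain $\Om^*=\Om\setminus V$, where $\Om\Subset\C^n$
carries a boundary measure $\nu$ and $V=\{\psi=0\}$ is an analytic hypersurface.
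There is one space for each $k\in\N_0$, namely the $L^2(\nu)$-closure of the
square-integrable quotients $G/\psi^k$, with $G$ holomorphic on $\Om$ and
continuous up to the support of $\nu$. Two conditions, called weak and strong
admissibility, make such a closure into a reproducing kernel Hilbert space of
holomorphic functions. The main theorem of \cite{GGLV}, Theorem~3.12 in the arXiv
numbering that we use throughout, says that each condition passes from $\Om$ to
$\Om^*$. Our purpose is to simplify the proof of this theorem, and the proofs of
the three applications that accompany it.

\subsection{Function-theoretic context}
The admissibility conditions are versions of Aronszajn's conditions for a space of
functions to have a functional completion, see \cite[p.~347]{A50}. The proof of
inheritance in \cite{GGLV} is already elementary, and we know of no other in the
literature. It treats the two conditions separately. The first is handled by a
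chain of estimates on compact sets. For the second, one forms an auxiliary Cauchy
sequence, extracts its normal limit, and shows that this limit vanishes. Reducible
hypersurfaces are then reached by induction on the number of components.

\subsection{Operator-based approach to inheritance}
We work instead with the map $\I$ that sends boundary values to holomorphic
functions. Weak admissibility means that $\I$ exists as a continuous map, and
strong admissibility means that it is also injective. The corresponding map for
$\Om^*$ is
\[
   f\longmapsto \psi^{-k}\,\I(\psi^k f),
\]
and both parts of the theorem can be read off from this formula. The map $\I$, its
relation to admissibility, and the device of multiplying by $\psi^k$ all appear in
\cite[\S3]{GGLV}. Our observation is that the factorization replaces the
estimates, the auxiliary sequence and the induction. No result of \cite{GGLV} is
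assumed below.

\subsection{Description of results}
Theorem~\ref{T:heir} is the inheritance theorem. It contains
\cite[Theorem~3.12]{GGLV} and its extension to several components, and it needs
neither irreducibility of $V$ nor minimality of $\psi$.

Theorem~\ref{T:rigidity} is the extension to punctured domains
\cite[Theorem~4.2]{GGLV} of the Kerzman--Stein lemma \cite{KS78}, which
characterizes disks by the equality of the Cauchy and Szeg\H{o} kernels. The proof
in \cite{GGLV} continues the Szeg\H{o} kernel to the boundary by conformal
mapping, and then appeals to a characterization of circles by their chords. We
replace both steps by one orthogonality computation, which also applies to
multiply connected domains. The statement can be viewed as a case of Krupnik's
criterion for self-adjointness of the Cauchy operator in a weighted space, whose
multiply connected version is in Tikhonov \cite[Corollary~2]{Ti05}, so we claim no
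novelty for the added generality. Our computation is modeled on the rank-one
commutator idea behind Morrel's theorem on subnormal operators \cite{Mo73}. For a
different proof of the unpunctured case that avoids chords, see Barrett and Edholm
\cite{BE24}.

Theorems~\ref{T:eggs} and~\ref{T:Hartogs} recover
\cite[Theorems~5.1, 6.1 and~6.2]{GGLV}, on egg domains and Hartogs triangles. Both
rest on Parseval's identity. For the eggs, the open mapping theorem takes the
place of an explicit series and beta function asymptotics. For the triangles, a
geometric series takes the place of proper maps and partial fractions. Monomial
expansions are a standard tool on these domains, see \cite{Ed16,EM17} for the
Bergman kernel and \cite{Mon} for a Hardy space on the classical triangle.

\subsection{Structure of this paper}
Section~\ref{S:example} illustrates the factorization on the punctured disk, and
Section~\ref{S:main} contains the complete proof of the inheritance theorem.
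Planar domains, egg domains and Hartogs triangles occupy
Sections~\ref{S:planar}, \ref{S:eggs} and~\ref{S:Hartogs}, respectively.

\section{Motivating example}\label{S:example}

Take the unit disk $\D$ with arc length on its boundary, and delete the origin. An
element of the $k$-th Hardy space is a square-summable Fourier series with
frequencies $j\geq-k$. Its holomorphic extension to $\D\setminus\{0\}$ can be
produced in three steps:
\[
 \sum_{j\geq-k}a_je^{ij\theta}\ \longmapsto\ \sum_{j\geq-k}a_je^{i(j+k)\theta}
 \ \longmapsto\ \sum_{j\geq-k}a_jz^{j+k}\ \longmapsto\ \sum_{j\geq-k}a_jz^{j}.
\]
We have multiplied by $z^k$ on the circle, extended to $\D$, and divided by $z^k$
away from the origin. The first step happens to be an isometry here. In general
the multiplier may vanish on the boundary, and the range of the first step need
not be closed. This does no harm, since only continuity and injectivity will be
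used.

\section{Inheritance on hypersurface-deleted domains}\label{S:main}

\subsection{Admissibility and the extension map}
Let $\Om\Subset\C^n$ be a domain, let $\nu$ be a finite Borel measure on $b\Om$,
and let $T$ be its support. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu)$. Spaces
of holomorphic functions carry the topology of uniform convergence on compact
sets.

Let $D\subseteq\Om$ be open, and let $\F$ be a vector space of functions on
$D\cup T$ that are holomorphic on $D$ and square-integrable on $T$. Denote by
$\h(\F)$ the closure of $\F|_T$ in $L^2(\nu)$. The following notions are those of
\cite[Definitions~3.1 and~3.4]{GGLV}.

\begin{definition}\label{D:adm}
The space $\F$ is \emph{weakly admissible} on $D$ if each compact $K\subset D$ has
a constant $C_K$ with $\sup_K|F|\leq C_K\|F|_T\|$ for all $F\in\F$. It is
\emph{strongly admissible} on $D$ if, in addition, $\|F_i|_T\|\to0$ whenever
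$\{F_i\}\subset\F$ is Cauchy in $L^2(\nu)$ and tends to $0$ in $\hol(D)$.
\end{definition}

By an \emph{extension map} for $\F$ we mean a continuous linear map
$\I:\h(\F)\to\hol(D)$ such that $\I(F|_T)=F|_D$ for all $F\in\F$. By density,
there is at most one.

\begin{lemma}\label{L:dictionary}
The space $\F$ is weakly admissible if and only if it has an extension map. It is
strongly admissible if and only if it has an injective extension map.
\end{lemma}

\begin{proof}
The inequalities in Definition~\ref{D:adm} say exactly that $F|_T\mapsto F|_D$ is
well defined and continuous. Such a map extends to $\h(\F)$ because $\hol(D)$ is
complete. Next, the elements $f\in\h(\F)$ are the limits of the $L^2(\nu)$-Cauchy
sequences in $\F$, and such a sequence tends to $\I f$ in $\hol(D)$. The
additional condition therefore says that $\I f=0$ implies $f=0$.
\end{proof}

\subsection{The inheritance theorem}
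Put $\A=\hol(\Om)\cap\cont(\Om\cup T)$ and $\h^2=\h(\A)$. Fix $q\in\A$ that is
nonzero $\nu$-almost everywhere, and a nonempty open set $\Om^*\subseteq\Om$ on
which $q$ has no zeros. Define
\[
  \A_q=\big\{(G/q)|_{\Om^*\cup T}:\ G\in\A,\ (G/q)|_T\in L^2(\nu)\big\},
  \qquad \h^2_q=\h(\A_q),
\]
where the quotient is given the value $0$ on the null set $T\cap\{q=0\}$.

\begin{theorem}\label{T:heir}
With the notation above, the following hold.
\begin{itemize}
\item[(1)] If $\A$ is weakly admissible on $\Om$, then $\A_q$ is weakly admissible
on $\Om^*$.
\item[(2)] If $\A$ is strongly admissible on $\Om$, then $\A_q$ is strongly
admissible on $\Om^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\I$ be the extension map of $\A$. Multiplication by $q$ is bounded on
$L^2(\nu)$ and sends $\A_q|_T$ into $\A|_T$, so it sends $\h^2_q$ into $\h^2$. The
composition
\begin{equation}\label{E:factor}
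  \I_q:\quad \h^2_q\xrightarrow{\ f\,\mapsto\, qf\ }\h^2
  \xrightarrow{\ \ \I\ \ }\hol(\Om)
  \xrightarrow{\ G\,\mapsto\,(G/q)|_{\Om^*}\ }\hol(\Om^*)
\end{equation}
is continuous and takes $(G/q)|_T$ to $(G/q)|_{\Om^*}$, so it is an extension map
for $\A_q$. The first arrow is injective because $q\neq0$ almost everywhere, and
the last by the identity theorem. Hence $\I_q$ is injective if $\I$ is. Both
claims now follow from Lemma~\ref{L:dictionary}.
\end{proof}

In \cite[Theorem~3.12]{GGLV}, $V$ is the zero set of a function $\psi$ holomorphic
near $\overline\Om$, and $\nu(T\cap V)=0$. The space $\A_k(\Om^*,\nu)$ considered
there is $\A_q$ for $q=\psi^k$ and $\Om^*=\Om\setminus V$, so that theorem is a
special case of Theorem~\ref{T:heir}. If $V$ has components
$\{\psi_1=0\},\dots,\{\psi_m=0\}$, take $q=\psi_1^{k_1}\cdots\psi_m^{k_m}$. The
inductive definition in \cite{GGLV} also requires each partial quotient
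$G/(\psi_1^{k_1}\cdots\psi_\ell^{k_\ell})$ to lie in $L^2(\nu)$. This is
automatic, as it is the product of $G/q$ and a bounded function.

\subsection{Reproducing kernels}
Suppose $\F$ has an extension map $\I$. A kernel $c$ with $c(z,\cdot)\in L^2(\nu)$
is \emph{reproducing} for $\h(\F)$ if
\[
   \I f(z)=\int_T f(w)\,c(z,w)\,d\nu(w),\qquad f\in\h(\F),\ z\in D.
\]
By the Riesz representation theorem, exactly one reproducing kernel satisfies
$\overline{c(z,\cdot)}\in\h(\F)$ for all $z$. This is the \emph{Szeg\H{o} kernel},
which we denote by $s$ in the case of $\h^2$. The factorization also yields the
kernels of \cite[Proposition~3.14]{GGLV}.

\begin{cor}\label{C:kernel}
Let $\A$ be weakly admissible, and let $c$ be reproducing for $\h^2$. Then
\[
    c_q(z,w)=\frac{q(w)}{q(z)}\,c(z,w)
\]
is reproducing for $\h^2_q$. If $q$ has no zeros on $T$, then
$\h^2_q=q^{-1}\h^2$, and $c_q$ is the Szeg\H{o} kernel if and only if
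$|q|^2\,\overline{c(z,\cdot)}\in\h^2$ for all $z\in\Om^*$. This is the case when
$c=s$ and $|q|$ is constant on $T$.
\end{cor}

\begin{proof}
The first claim is \eqref{E:factor} written as an integral. If $q$ has no zeros on
$T$, multiplication by $q$ is an automorphism of $L^2(\nu)$ that maps $\A_q|_T$
onto $\A|_T$, hence $\h^2_q$ onto $\h^2$. It takes $\overline{c_q(z,\cdot)}$ to a
nonzero multiple of $|q|^2\,\overline{c(z,\cdot)}$.
\end{proof}

\section{Punctured planar domains}\label{S:planar}

Let $\Om\Subset\C$ be a $\cont^{1,\alpha}$-smooth domain, let $\nu=\sigma$ be arc
length, and let $\tau$ be the positively oriented unit tangent. The Cauchy kernel
and Cauchy integral are
\[
  c(z,w)=\frac{\tau(w)}{2\pi i\,(w-z)},\qquad
  \Ca f(z)=\frac1{2\pi i}\int_{b\Om}\frac{f(w)\,dw}{w-z},\quad z\notin b\Om .
\]
By Cauchy's formula, $f\mapsto\Ca f|_\Om$ is the extension map $\I$ of $\A$. By
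Cauchy's theorem, $\Ca f=0$ outside $\overline\Om$ for $f\in\h^2$. Thus, if
$\I f=0$, then $\Ca f$ vanishes almost everywhere in the plane, and so does its
distributional $\overline\partial$-derivative, which is a nonzero multiple of the
measure $f\,dw$. Hence $\I$ is injective, and $\A$ is strongly admissible.

Given distinct points $p_1,\dots,p_m\in\Om$ and $\bk\in\N_0^m$, put
\[
  \Om^*=\Om\setminus\{p_1,\dots,p_m\},\qquad Q(w)=\prod_{j=1}^m(w-p_j)^{k_j}.
\]
The $\bk$-th Hardy space is $\h^2_Q=Q^{-1}\h^2$, and we denote its Szeg\H{o}
kernel by $s_\bk$. The Cauchy $\bk$-kernel of \cite{GGLV}, written with respect to
$\sigma$, is $c_Q$.

\begin{theorem}\label{T:rigidity}
Fix $\bk\in\N_0^m$.
\begin{itemize}
\item[(1)] If $\mu:\Om\to\D$ is a biholomorphism and
$B=\prod_{j}\Big(\dfrac{\mu-\mu(p_j)}{1-\overline{\mu(p_j)}\,\mu}\Big)^{k_j}$, then
\[
  s_\bk(z,w)=B(z)^{-1}\,s(z,w)\,\overline{B(w)^{-1}},\qquad z\in\Om^*,\ w\in b\Om.
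\]
\item[(2)] Whatever the connectivity of $\Om$, we have $c_Q=s_\bk$ if and only if
$\Om$ is a disk and every $p_j$ with $k_j>0$ is its center.
\end{itemize}
\end{theorem}

When all $k_j$ are positive, the condition in (2) says that $\Om^*$ is a disk
punctured at its center, which is the wording of \cite[Theorem~4.2]{GGLV}. That
wording needs this proviso: for $\bk=0$ the two kernels agree on a disk wherever
the punctures lie. For the proof we use a form of the familiar fact that
self-adjoint multipliers are scalars.

\begin{lemma}\label{L:real}
Every bounded real-valued function $u\in\h^2$ is constant.
\end{lemma}

\begin{proof}
For $G,H\in\A$ and $z\in\Om$ we have
$\int HG\,s(z,\cdot)\,d\sigma=H(z)G(z)$. Letting first $H\to u$ and then
$G\to\overline{s(z,\cdot)}$ in $L^2(\sigma)$ gives
\[
   \int_{b\Om}u\,|s(z,\cdot)|^2\,d\sigma=\I u(z)\,\|s(z,\cdot)\|^2 .
\]
Here $s(z,\cdot)\neq0$, since it reproduces the constants. So the holomorphic
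function $\I u$ is real-valued, and therefore constant. As $\I$ is injective, $u$
is constant.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T:rigidity}.}
By Carath\'eodory's theorem, $\mu$ extends to a homeomorphism
$\overline\Om\to\overline\D$. Thus $|B|=1$ on $b\Om$, and $B/Q$ is invertible in
$\A$, so that $\A_B=\A_Q$. Part (1) is now Corollary~\ref{C:kernel} with $q=B$.

For (2), suppose $c_Q=s_\bk$, and let $\Pi$ be the orthogonal projection of
$L^2(\sigma)$ onto $\h^2_Q$. Integrating $f$ against the two kernels gives
\begin{equation}\label{E:proj}
   Q^{-1}\,\Ca(Qf)=\I_Q(\Pi f)\quad\text{on }\Om^*,\qquad f\in L^2(\sigma).
\end{equation}
Choose $a\in\C$ such that $(w-a)/Q\perp1/Q$, and let $f\perp\h^2_Q$. Then
$\Ca(Qf)=0$ on $\Om^*$ by \eqref{E:proj}. Writing $w-a=(w-z)+(z-a)$, we see that
$\Ca\big((w-a)Qf\big)$ is equal on $\Om^*$ to the constant
$\kappa=\frac1{2\pi i}\int Qf\,dw$. Since $\I_Q$ is injective by
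Theorem~\ref{T:heir}, \eqref{E:proj} yields $\Pi\big((w-a)f\big)=\kappa/Q$. As
$(w-a)/Q\in\h^2_Q$, it follows that
\[
  \Big\langle f,\frac{|w-a|^2}{Q}\Big\rangle
  =\Big\langle (w-a)f,\frac{w-a}{Q}\Big\rangle
  =\Big\langle \frac{\kappa}{Q},\frac{w-a}{Q}\Big\rangle=0 .
\]
This holds for every $f\perp Q^{-1}\h^2$, so $|w-a|^2\in\h^2$. By
Lemma~\ref{L:real}, $|w-a|$ is constant on $b\Om$. Hence the bounded domain $\Om$
is a disk.

It remains to decide when $c_Q=s_\bk$ on a disk $\{|w-a|<r\}$. On its boundary,
\[
   \overline{c(z,w)}=\frac{r}{2\pi\big(r^2-\overline{(z-a)}\,(w-a)\big)},
\]
and the right side, as a function of $w$, is invertible in $\A$. By
Corollary~\ref{C:kernel} and Lemma~\ref{L:real}, $c_Q=s_\bk$ if and only if $|Q|$
is constant on the circle. Write $Q=b(w-a)^d+\dots+(w-a)^N$ in increasing powers,
with $b\neq0$. The Fourier coefficient of $|Q|^2$ of index $N-d$ is
$\overline b\,r^{N+d}\neq0$. So $|Q|$ is constant exactly when $d=N$, that is,
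when $Q=(w-a)^N$. \qed

\section{Stabilization on egg domains}\label{S:eggs}

We begin with a standard consequence of rotational symmetry, which is used again
in Section~\ref{S:Hartogs}. The torus $\T=b\D\times b\D$ acts on $\C^2$ by
coordinatewise multiplication, and $dt$ denotes its normalized Haar measure.

\begin{lemma}\label{L:Laurent}
Let $D\subset\C^2$ be a Reinhardt domain, and let $\nu$ be a finite
$\T$-invariant measure concentrated on a $\T$-invariant Borel set
$X\subset bD\setminus\{z_1z_2=0\}$. Suppose
$F\in\hol(D)\cap\cont(D\cup X)$ is square-integrable on $X$ and has Laurent series
$\sum a_\alpha z^\alpha$. Then $z^\alpha\in L^2(\nu)$ whenever $a_\alpha\neq0$,
and the series converges to $F$ in $L^2(\nu)$.
\end{lemma}

\begin{proof}
The identity $\int_\T F(tz)\,t^{-\alpha}\,dt=a_\alpha z^\alpha$ holds on $D$ away
from the axes, and hence on $X$ by continuity. Apply Parseval's identity to
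$t\mapsto F(tz)$ and integrate over $z\in X$ to get
\[
   \|F\|^2=\sum_{a_\alpha\neq0}|a_\alpha|^2\int_X|z^\alpha|^2\,d\nu .
\]
This proves the first claim. The same formula for $F$ minus a partial sum proves
the second.
\end{proof}

Note also that distinct monomials in $L^2(\nu)$ are orthogonal, by invariance of
$\nu$.

For $p\in\N$, let $\E_p=\{|z_1|^{2p}+|z_2|^{2p}<1\}$ and
$\E_p^*=\E_p\setminus\{z_2=0\}$. We equip $b\E_p$ either with surface measure
$\sigma$, or with the Monge--Amp\`ere measure $\omega_p$ given by
$d^c\varphi\wedge dd^c\varphi$, where
$\varphi=\frac1{2p}\log(|z_1|^{2p}+|z_2|^{2p})$ and
$d^c=i(\overline\partial-\partial)$. Both are $\T$-invariant and give no mass to
the axes. In the coordinates
$\big(x^{1/2p}e^{i\theta_1},(1-x)^{1/2p}e^{i\theta_2}\big)$, $0<x<1$, we have
$d^c\varphi=x\,d\theta_1+(1-x)\,d\theta_2$, and
\begin{equation}\label{E:measures}
  d\omega_p=dx\,d\theta_1\,d\theta_2,\qquad
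  d\sigma=\frac{\sqrt{x^{2-1/p}+(1-x)^{2-1/p}}}{2p\,\big(x(1-x)\big)^{1-1/p}}
  \,dx\,d\theta_1\,d\theta_2 .
\end{equation}
We abbreviate $\h^2_q$ to $\h^2_k$ when $q=z_2^k$.

\begin{theorem}\label{T:eggs}
Let $N=0$ if $\nu=\sigma$, and $N=p-1$ if $\nu=\omega_p$. Then
\[
  \h^2_0\subsetneq\h^2_1\subsetneq\dots\subsetneq\h^2_N=\h^2_{N+1}=\cdots
  \qquad\text{and}\qquad
  \h^2_0\supsetneq z_2\h^2_1\supsetneq z_2^2\h^2_2\supsetneq\cdots .
\]
\end{theorem}

\begin{proof}
By \eqref{E:measures}, the density of $\nu$ is comparable to
$\big(x(1-x)\big)^{(N+1)/p-1}$. So, for $j\geq0$, the monomial $z_1^jz_2^\ell$
lies in $L^2(\nu)$ exactly when $\ell\geq-N$. The Laurent series of an element of
$\A_{z_2^k}$ involves only exponents $j\geq0$, $\ell\geq-k$, and each
square-integrable monomial with such exponents belongs to $\A_{z_2^k}$. By
Lemma~\ref{L:Laurent}, $\h^2_k$ has the orthogonal basis
\[
   \big\{z_1^jz_2^\ell:\ j\geq0,\ \ell\geq-\min(k,N)\big\}.
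\]
This gives the first chain.

For $k\geq1$, multiplication by $z_2$ is a bounded injection
$\h^2_k\to\h^2_{k-1}$. If it were onto, it would be bounded below, by the open
mapping theorem. However, given $0<\varepsilon<1$, there is an $r<1$ such that
$|z_1|\leq r$ on $b\E_p\cap\{|z_2|\geq\varepsilon\}$, and so
\[
   \|z_2z_1^j\|^2\leq\varepsilon^2\|z_1^j\|^2+r^{2j}\,\nu(b\E_p).
\]
Since $\|z_1^j\|^{1/j}\to\|z_1\|_{L^\infty(\nu)}=1$, it follows that
$\|z_2z_1^j\|/\|z_1^j\|\to0$. Thus $z_2\h^2_k\subsetneq\h^2_{k-1}$, and
multiplying by $z_2^{k-1}$ gives the second chain.
\end{proof}

\section{Szeg\H{o} kernels of Hartogs triangles}\label{S:Hartogs}

For $m,n\in\N$, let $\Ha_{m/n}=\{|z_1|^m<|z_2|^n<1\}$, and take
$\nu=d\theta_1\,d\theta_2$ on $\T$. As in \cite[\S6]{GGLV}, for $k\in\N_0$ set
\[
  \A_k(\Ha_{m/n})=\big\{F\in\hol(\Ha_{m/n})\cap\cont(\Ha_{m/n}\cup\T):\
  z_2^kF\text{ is bounded near }(0,0)\big\},
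\]
and let $\h^2_k(\Ha_{m/n})$ be the closure of its boundary values in $L^2(\nu)$.

\begin{theorem}\label{T:Hartogs}
The space $\A_k(\Ha_{m/n})$ is strongly admissible, and $\h^2_k(\Ha_{m/n})$
consists of the functions in $L^2(\nu)$ whose Fourier coefficients vanish outside
\[
   \Lambda_k=\{(j,\ell)\in\Z^2:\ j\geq0,\ nj+m(\ell+k)\geq0\}.
\]
In particular, these spaces increase strictly with $k$. With
$a=z_1\overline w_1$ and $b=z_2\overline w_2$, the Szeg\H{o} kernel is
\begin{equation}\label{E:Szego}
   s_k(z,w)=\frac1{4\pi^2}\,
   \frac{b^{-k}\sum_{r=0}^{m-1}a^r\,b^{\,n-\lfloor nr/m\rfloor}}{(b^n-a^m)(1-b)},
   \qquad z\in\Ha_{m/n},\ w\in\T.
\end{equation}
\end{theorem}

\begin{proof}
Let $F=\sum a_{j,\ell}z_1^jz_2^\ell\in\A_k(\Ha_{m/n})$. Only $j\geq0$ occurs,
because the domain meets $\{z_1=0\}$. Cauchy's estimate on the torus
$|z_1|=\rho^n/2$, $|z_2|=\rho^m$ shows that
$|a_{j,\ell}|\,\rho^{\,nj+m(\ell+k)}$ stays bounded as $\rho\to0$. So
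$a_{j,\ell}=0$ outside $\Lambda_k$. Conversely, if $(j,\ell)\in\Lambda_k$, then
$|z_1^jz_2^{\ell+k}|\leq|z_2|^{nj/m+\ell+k}\leq1$ on $\Ha_{m/n}$, and so
$z_1^jz_2^\ell\in\A_k(\Ha_{m/n})$. By Lemma~\ref{L:Laurent}, these monomials form
an orthogonal basis of $\h^2_k(\Ha_{m/n})$. Each has norm $2\pi$.

Sum first over $\ell\geq-k-\lfloor nj/m\rfloor$, and then over $j$ in each residue
class modulo $m$:
\[
  \sum_{(j,\ell)\in\Lambda_k}a^jb^\ell
  =\frac{b^{-k}}{1-b}\sum_{j\geq0}a^jb^{-\lfloor nj/m\rfloor}
  =\frac{b^{-k}}{1-b}\cdot
   \frac{\sum_{r=0}^{m-1}a^rb^{-\lfloor nr/m\rfloor}}{1-a^mb^{-n}}
  =4\pi^2s_k(z,w).
\]
Since $|a|^m<|b|^n<1$, the convergence is absolute, and uniform for $w\in\T$ and
$z$ in a compact set. Hence $\overline{s_k(z,\cdot)}\in\h^2_k(\Ha_{m/n})$.
Moreover, integration against $s_k$ sends
$\sum_{\Lambda_k}a_{j,\ell}\,w_1^jw_2^\ell$ to the holomorphic function with the
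same Laurent coefficients. It is therefore an injective extension map, and $s_k$
is the Szeg\H{o} kernel.
\end{proof}

\begin{remark}
Formula \eqref{E:Szego} is that of \cite[Theorem~6.2]{GGLV}, and for $m=n=1$ that
of \cite[Theorem~6.1]{GGLV}. In the Fourier descriptions of the spaces in
\cite[\S6]{GGLV}, ``$\max$'' should be read as ``$\min$''.
\end{remark}

\end{document}
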